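\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dpp}{\frac{\mathrm{d}p}{p}}
\DeclareMathOperator{\spn}{span}
\renewcommand{\phi}{\varphi}

\title{Stable Ride Allocation in Every Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair ride allocation, agents leave a common origin in taxis of limited capacity, and the cost of each taxi is divided by the Shapley value. Amano, Igarashi, Kawase, Makino and Ono showed that on a line some socially optimal allocation is Nash stable and strongly swap-stable. They asked what happens on general networks and with different starting points.
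We prove that in every metric space, and for every fleet that can carry the agents, some Nash stable and strongly swap-stable allocation costs $O(\log\log q)$ times the optimum, where $q$ is the largest capacity. This is exponentially better than the standard $O(\log q)$ bound, and it holds although route costs are not submodular and every seat may be taken.
The bound is achieved by every allocation that minimizes the Hart--Mas-Colell potential. For these allocations a double logarithm is necessary: they can cost $\Omega((\log\log q)^{1/5})$ times the optimum.
For different starting points and an unlimited fleet, we show that their ratio is $O(\log\log q)$ on a line but $\Theta(\log q)$ on a star.
\end{abstract}

\section{Introduction}
A banquet has ended, and the guests must get to hotels scattered over the city. Several taxis and buses are waiting. Each will drive a shortest route through the hotels of its passengers, who will then divide the bill. The organizer would like to keep the total bill low. A guest, however, will take any free seat that lowers her own share, and two guests will trade seats if both gain. How much must the organizer give up to obtain a seating plan that the guests will keep?

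If all hotels lie along one road, dividing the bill is the airport problem, in which the Shapley value charges each road segment equally to those on board \cite{LO73}. Amano et al.~\cite{AIKMO} introduced the version with several taxis and proved that the organizer gives up nothing. Filling the taxis from the furthest destination backwards is socially optimal, Nash stable and strongly swap-stable. They proposed two extensions of their model: networks such as grids and planar graphs, and agents with different starting points.

The exact statement already fails on a small tree (Example~\ref{ex:tree}). The question therefore becomes the \emph{price of stability}, the worst-case ratio between the cheapest stable allocation and the optimum. The Shapley value has a potential \cite{HM89}, and the standard potential argument bounds this ratio by $O(\log q)$ for capacities at most $q$. We know of no better previous bound.

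\smallskip
\noindent{\bf Our contribution}
We show that the price of stability is $O(\log\log q)$ in every metric space (Theorem~\ref{thm:main}). As in \cite{AIKMO}, the number of taxis and their capacities are arbitrary. The result covers one-way routes, round trips and Steiner trees. By reversing routes, it also covers agents who travel from different places to one destination. It holds for every allocation of minimum potential, and such allocations even resist chains and cycles of seat changes with side payments.

The proof compares an allocation of minimum potential with a random one in which nearby agents ride together. There are two obstacles. First, the length of a shortest route is not submodular, so the potential cannot be analyzed edge by edge or by diminishing returns. Second, no agent can be moved unless a seat is freed for her. Our \emph{merging} procedure moves groups of agents along cycles of taxis. It overloads no taxi, and a coupling controls its effect on the potential using only monotonicity of the cost. It leaves some agents over, and our \emph{reseating} procedure places them cheaply even if the fleet has no spare seat.

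We next show that allocations of minimum potential can cost $\Omega((\log\log q)^{1/5})$ times the optimum (Theorem~\ref{thm:lower}). Their worst-case ratio is thus $(\log\log q)^{\Theta(1)}$. Finally, we consider different starting points with an unlimited supply of identical taxis. There the ratio is $O(\log\log q)$ on a line (Theorem~\ref{thm:line}) and $\Theta(\log q)$ on a star (Theorem~\ref{thm:star}).

Our upper bounds are existence results, and the constant in the main theorem is large. Our lower bounds concern allocations of minimum potential. We do not decide whether some other stable allocation is always within a constant factor of the optimum.

\subsection{Related Work}
The potential of the Shapley value \cite{Shapley} is due to Hart and Mas-Colell~\cite{HM89}. It yields stable coalition structures \cite{Gusev} and equilibria of cost-sharing games with set-dependent costs. For submodular costs, the price of stability of these games is at most the harmonic number of the number of players \cite{RS16,KS15}.

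Our question parallels the price of stability of fair network design \cite{ADKTWR}. In undirected broadcast games this price is constant \cite{BFM}, whereas the worst-case ratio of potential minimizers lies between $\Omega(\sqrt{\log\log n})$ and $O(\sqrt{\log n})$ \cite{KM13}. The closest work in technique is that of Mamageishvili~\cite{Mam26}, who recently proved an $O(\log\log n)$ bound for undirected multicast games. He cuts a tour of the optimum into blocks, lets each block follow a random member, and sums the resulting inequalities over block sizes. Our main proof has the same outline. In his games, however, there are no capacities and the potential is a sum over edges, so neither of our two obstacles arises. We also borrow the ideas of tour partitioning \cite{HRK}, of randomized rounding along cycles \cite{GKPS}, and of recursive lower bounds for online Steiner trees \cite{IW91}.

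For ride-sharing, Chau and Elbassioni~\cite{CE18} bound the inefficiency of core-stable partitions under other payment rules, obtaining $\Theta(\log q)$ for equal and proportional division. Levinger et al.~\cite{LHA} show that the Shapley value of a shortest route is NP-hard to compute. De la Haye et al.~\cite{HLSW} study jumps and swaps in distance-based hedonic games on a line.

\section{Model}
We write $[s]=\{1,\dots,s\}$ and $H_s=1+1/2+\dots+1/s$, with $H_0=0$. The symbol $\log$ denotes the binary logarithm. We abbreviate $T\cup\{a\}$ and $T\setminus\{a\}$ by $T+a$ and $T-a$.

An instance consists of a metric space $(V,d)$ with an origin $o$, a set $A=[n]$ of agents, and $k$ taxis. Agent $a$ has a destination $x_a\ne o$. We put $d_a=d(o,x_a)$ and $d(S)=\sum_{a\in S}d_a$. The capacities are positive integers $q_1\ge\dots\ge q_k$ with sum at least $n$, and $q=\max\{q_1,4\}$. A \emph{feasible allocation} is a partition $\cT=(T_1,\dots,T_k)$ of $A$ into possibly empty coalitions with $|T_i|\le q_i$.

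A coalition $T$ is charged $c(T)$, the length of a shortest walk that starts at $o$ and visits the destinations of $T$. Our main theorem uses only the following properties.
\begin{description}
\item[(C1)] $c(\emptyset)=0$, and $c(S)\le c(T)$ whenever $S\subseteq T$.
\item[(C2)] Suppose that a walk of length $\ell$ visits the destinations of $Z$, and also visits $o$ or a destination of $S$. Then $c(S\cup Z)\le c(S)+2\ell$.
\item[(C3)] Some walk of length at most $c(T)$ starts at $o$ and visits the destinations of $T$.
\end{description}
Property (C2) holds because a taxi can traverse the extra walk twice and then resume its route. We call any function with these properties a \emph{route cost}. Other examples are the length of a shortest round trip and twice the length of a minimum Steiner tree containing $o$.

For $p\in[0,1]$, let $T^p$ be the random subset that contains each member of $T$ independently with probability $p$. The Shapley value $\phi_a(T)$ of $a\in T$ is her expected marginal cost when the members of $T$ arrive in random order. Generating the order by independent uniform arrival times gives the formula of Owen~\cite{Owen},
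\[
\phi_a(T)=\int_0^1\Ex\bigl[c((T-a)^p+a)-c((T-a)^p)\bigr]\,\mathrm{d}p .
\]
Agent $a$ pays $\phi_a(T)$, and these payments sum to $c(T)$. We define
\[
F(T,p)=\Ex[c(T^p)],\qquad P(T)=\int_0^1F(T,p)\dpp .
\]
The function $P$ is the Hart--Mas-Colell potential. We often use the identity
\begin{equation}\label{eq:harm}
\int_0^1\bigl(1-(1-p)^s\bigr)\dpp=H_s .
\end{equation}

\begin{proposition}\label{prop:basic}
For a route cost, $F$ is nondecreasing in both arguments, $P$ is nondecreasing, and
\begin{enumerate}
\item[\rm(i)] $\phi_a(T)=P(T)-P(T-a)$ for $a\in T$,
\item[\rm(ii)] $P(T)\le H_{|T|}\,c(T)$, and
\item[\rm(iii)] $F(T,1-\delta)\ge(1-2\delta)\,c(T)$ for $\delta\in[0,1]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Monotonicity follows from (C1). Conditioning on whether $a$ is sampled shows that $F(T,p)-F(T-a,p)$ is $p$ times the integrand defining $\phi_a(T)$. This gives (i). Statement (ii) follows from $F(T,p)\le(1-(1-p)^{|T|})c(T)$ and \eqref{eq:harm}.

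For (iii), list $T$ in the order of the walk in (C3). Let $\ell_a$ be the distance from $x_a$ to the preceding destination, or to $o$ for the first agent. Then $\sum_a\ell_a\le c(T)$. Add the missing agents to $T^{1-\delta}$ in this order. By (C2), adding $a$ costs at most $2\ell_a$, and $a$ is missing with probability $\delta$.
\end{proof}

\section{Solution concepts}
\noindent{\bf Stability}: The first three notions below are those of \cite{AIKMO}. A feasible allocation $\cT$ is
\begin{itemize}
\item \emph{Nash stable} if there are no $a\in T_i$ and $j\ne i$ with $|T_j|<q_j$ and $\phi_a(T_j+a)<\phi_a(T_i)$;
\item \emph{weakly swap-stable} if no two agents in different taxis both pay less after trading seats;
\item \emph{strongly swap-stable} if no such trade lowers the payment of one of the two without raising that of the other;
\item \emph{exchange-stable} if no exchange lowers the total payment of the agents who move. An \emph{exchange} is a change to another feasible allocation in which each taxi loses at most one agent and gains at most one agent.
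\end{itemize}
Individual moves and swaps are exchanges, so the last notion implies the other three.

\medskip
\noindent{\bf Efficiency}: The \emph{cost} of $\cT$ is $\sum_ic(T_i)$. Its minimum over feasible allocations is $\OPT$, and $(O_1,\dots,O_k)$ denotes an allocation attaining it. The \emph{potential} of $\cT$ is $\Phi(\cT)=\sum_iP(T_i)$. A \emph{minimum-potential allocation} minimizes $\Phi$ over feasible allocations.

The next fact is a standard consequence of Proposition~\ref{prop:basic}(i). Like that identity, it holds for every cost function with $c(\emptyset)=0$.

\begin{proposition}\label{prop:stable}
Every minimum-potential allocation is exchange-stable.
\end{proposition}
\begin{proof}
Consider an exchange from $\cT$ to $\cT'$, and let $K_i=T_i\cap T_i'$. Then $P(T_i')-P(K_i)$ is the new payment of the agent who enters taxi $i$, and $P(T_i)-P(K_i)$ is the old payment of the agent who leaves it. Each is zero if there is no such agent. Thus the total payment of the movers changes by $\Phi(\cT')-\Phi(\cT)\ge0$.
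\end{proof}

Away from the line, even weak swap-stability conflicts with social optimality.

\begin{example}\label{ex:tree}
Take a tree with edges $oz$, $ou$, $uv$ and $uw$ of lengths $1$, $16$, $2$ and $3$. Two agents go to each of $v$, $w$ and $z$, and there are two taxis of capacity $3$. Up to symmetry, the feasible allocations are $vvz|wwz$, $vww|vzz$, $vvw|wzz$ and $vwz|vwz$. Their costs are $41$, $43$, $44$ and $50$. In the first, let a $v$-agent trade seats with the $z$-agent of the other taxi. Her payment falls from $55/6$ to $52/6$, and that of the $z$-agent falls from $5/3$ to $2/3$. Hence no optimal allocation is weakly swap-stable.
\end{example}

\section{Stable and nearly optimal allocations}
This section proves our main result.

\begin{theorem}\label{thm:main}
For every metric space, route cost and fleet, each minimum-potential allocation has cost $O(\log\log q)\cdot\OPT$. In particular, some feasible allocation of this cost is Nash stable and strongly swap-stable.
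\end{theorem}

We first arrange the agents in an order that has two features of a line. The walk through all destinations is short, and the distance from the origin decreases up to a constant factor.

\begin{lemma}[Ordering lemma]\label{lem:order}
The agents can be numbered, and given radii $r_1\ge\dots\ge r_n$ that are integer powers of two, so that
\[
d_a\le r_a\le6d_a\quad(a\in A),\qquad\sum_{a=1}^{n-1}d(x_a,x_{a+1})\le9\,\OPT .
\]
\end{lemma}
\begin{proof}
Place the agents of each $O_i$ along the walk in (C3), and cut them into segments as follows. The first unassigned agent $h$ is the head of a new segment. The segment contains all unassigned agents that lie at most $d_h/2$ further along the walk. The next head, if any, lies more than $d_h/2$ further, and the last head has $d_h\le c(O_i)$. Summing over the heads of all taxis gives $\sum_hd_h\le3\,\OPT$.

An agent $a$ in the segment of $h$ has $d_h/2\le d_a\le3d_h/2$. Let $r_a$ be the power of two in $[3d_h/2,3d_h)$. Sort the segments by nonincreasing radius, keeping the order inside each segment. A round trip from $o$ through the segment of $h$ has length at most $d_h+d_h/2+3d_h/2=3d_h$. The triangle inequality now gives the last bound.
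\end{proof}

We fix this numbering. For nonempty $Z\subseteq A$, let
\[
\spn(Z)=\sum_{a=\min Z}^{\max Z-1}d(x_a,x_{a+1}).
\]
The walk through the destinations of $Z$ in order has length at most $\spn(Z)$. A family of sets is \emph{separated} if its members lie in pairwise disjoint intervals of $[n]$. The spans of a separated family sum to at most $9\,\OPT$.

\subsection{Reseating agents}
Suppose that some agents have lost their seats. The free seats may be scattered, and may belong to small taxis that should not be sent far. We therefore allow distant agents to displace nearer ones. The important feature of the next bound is that it involves $H_M$, for an $M$ of our choice, instead of $H_q$.

\begin{lemma}[Reseating lemma]\label{lem:reseat}
Let $S_1,\dots,S_k\subseteq A$ be disjoint with $|S_i|\le q_i$, and let $E=A\setminus\bigcup_iS_i$. For every positive integer $M$, there is a feasible allocation $\cT'$ with
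\[
\Phi(\cT')\le\sum_iP(S_i)+H_M\Bigl(42\,\OPT+\frac{24\,d(E)}{M}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $Q_i=q_1+\dots+q_i$. Define the \emph{range} of taxi $i$ by $y_i=r_{Q_{i-1}+1}$ if $Q_{i-1}<n$, and $y_i=0$ otherwise. These are the last drop-off points of the backward greedy rule of \cite{AIKMO} applied to the radii.

If $y_i>0$, the first $Q_{i-1}+1$ agents need at least $i$ taxis and all have $d_a\ge y_i/6$. By (C3), the $i$th most expensive optimal taxi then costs at least $y_i/6$. Hence
\begin{equation}\label{eq:range}
\sum_iy_i\le6\,\OPT .
\end{equation}
Moreover, for every $r>0$,
\begin{equation}\label{eq:count}
|\{a:r_a\ge r\}|\le\sum_{i:\,y_i\ge r}q_i .
\end{equation}
Indeed, the taxis on the right are $1,\dots,j$ for some $j\ge0$, and either $Q_j\ge n$ or $r_{Q_j+1}=y_{j+1}<r$.

Start with $S_i$ seated in taxi $i$, and process the radii $r$ in decreasing order. Let $W_r$ be the set of agents of radius $r$ who have no seat at that time. Call a seat available if its taxi has range at least $r$ and it is empty or held by an agent of radius less than $r$. By \eqref{eq:count}, at least $|W_r|$ seats are available. Choose $|W_r|$ of them, list them taxi by taxi, and give them to the agents of $W_r$ in order. Their previous occupants lose their seats and are treated later. The process ends with a feasible allocation $\cT'$.

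An agent who is placed is never displaced afterwards. She displaces at most one agent, whose radius is at most half of hers. Therefore
\[
\sum_rr|W_r|\le2\sum_{a\in E}r_a\le12\,d(E).
\]

The agents of $W_r$ placed in one taxi are consecutive in $W_r$. Cut them into consecutive chunks of size $M$ and at most one smaller chunk. The family of all chunks, over all taxis and radii, is separated. Let $r_Z$ be the common radius in a chunk $Z$. The values $r_Z$ of the chunks of size $M$ sum to at most $12\,d(E)/M$. Those of the smaller chunks in taxi $i$ are distinct powers of two not exceeding $y_i$, so they sum to at most $2y_i$. With \eqref{eq:range}, we get
\begin{equation}\label{eq:chunks}
\sum_Z\bigl(r_Z+\spn(Z)\bigr)\le21\,\OPT+12\,d(E)/M .
\end{equation}

For a chunk $Z$ and a set $S$ disjoint from it, (C2) gives
\[
c(S^p\cup Z^p)\le c(S^p)+2\bigl(r_Z+\spn(Z)\bigr)\mathbf 1[Z^p\ne\emptyset].
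\]
By \eqref{eq:harm}, adding $Z$ to a taxi raises its potential by at most $2H_M(r_Z+\spn(Z))$. Each $T_i'$ is a subset of $S_i$ together with some chunks, so \eqref{eq:chunks} proves the lemma.
\end{proof}

\subsection{Merging nearby agents}
We next form groups of $m$ nearby agents. Each group has a \emph{leader}, one of its members, and will ride in her taxi. Choosing the leaders independently would overload some taxis. We instead double the groups repeatedly and make the choices along cycles.

\begin{lemma}[Merging lemma]\label{lem:merge}
Let $\cT$ be a feasible allocation of cost $C$, and let $m\ge1$ be a power of two. There is a random separated family of groups, each with $m$ agents and a leader, with the following properties. Here $L_i$ is the set of leaders belonging to $T_i$, and $E$ is the set of agents in no group.
\begin{enumerate}
\item[\rm(i)] Always $m|L_i|\le|T_i|$ for all $i$.
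\item[\rm(ii)] Always $d(E)\le21mC$.
\item[\rm(iii)] $\Ex\bigl[F(L_i,1-(1-p)^m)\bigr]\le F(T_i,p)$ for all $i$ and all $p\in[0,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with singletons. For $s=1,2,4,\dots,m/2$, perform the following round on the current groups, which have size $s$.
\begin{enumerate}
\item Pair the first group with the second, the third with the fourth, and so on. Discard the last group if it is unpaired.
\item Form a multigraph on $[k]$ with one edge for each pair. The edge joins the taxis that contain the two leaders in $\cT$.
\item Partition the edges into simple cycles and a forest, by removing cycles while one exists. Loops and cycles of length two are allowed. Discard the pairs in the forest.
\item Orient each cycle in one of its two directions, uniformly and independently. Merge each of its pairs into one group, led by the leader at the head of the edge. For a loop, this means choosing either leader with probability $1/2$.
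\end{enumerate}
The pairs, and hence the new groups, form a separated family.

A cycle through taxi $i$ involves exactly two leaders in $T_i$, which we call a \emph{couple}. Exactly one of them remains a leader. Leaders in no couple are discarded. Thus the number of leaders in $T_i$ at least halves in each round, which proves (i).

For (ii), root the trees of the forest and assign each edge to its lower endpoint. Each taxi receives at most one pair. If the pair with agent set $Z$ is assigned to taxi $i$, then $Z$ contains an agent of $T_i$. By (C3), every $a\in Z$ has $d_a\le c(T_i)+\spn(Z)$. Every agent of an unpaired group has $d_a\le\OPT$. So the distances of the agents discarded in this round sum to at most
\[
2s(C+9\,\OPT)+s\,\OPT\le21sC .
\]
The values of $s$ sum to less than $m$.

For (iii), fix a taxi $i$ and condition on everything before the orientations of one round. Let $L$ and $L'$ be the sets of leaders in $T_i$ before and after the round. Each cycle passes through $i$ at most once. Hence $L'$ consists of one uniformly random member of each couple, \emph{independently} over the couples in $T_i$.

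Now fix $u\in[0,1]$ and draw $L^u$. From each couple that meets $L^u$, keep one sampled member uniformly at random, and keep nobody else. A couple is met with probability $u'=1-(1-u)^2$, and the kept member is uniform by symmetry. The resulting subset of $L^u$ therefore has the same distribution as $(L')^{u'}$. By (C1),
\[
\Ex\bigl[F(L',1-(1-u)^2)\bigr]\le F(L,u).
\]
Applying this in every round with $u=1-(1-p)^s$ proves (iii).
\end{proof}

\subsection{Comparing sampling rates}
Fix a minimum-potential allocation $\cT$ of cost $C$, and put $f(p)=\sum_iF(T_i,p)$. The function $f$ is nondecreasing. Proposition~\ref{prop:basic} and comparison with the optimum give
\begin{equation}\label{eq:f}
f(p)\ge(2p-1)C,\qquad\int_0^1f(p)\dpp=\Phi(\cT)\le H_q\,\OPT .
\end{equation}
These two inequalities alone yield the standard bound $C=O(\log q)\cdot\OPT$. The next lemma shows that squaring the sampling rate lowers $f$ by little more than $O(\OPT)$.

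\begin{lemma}\label{lem:key}
For every positive integer $\tau$ and $\rho=4^{-\tau}$,
\[
\int_\rho^1\bigl(f(p)-f(\rho)\bigr)\dpp\le\tau\ln2\cdot\bigl(480\,\OPT+2^{12}\rho\,C\bigr).
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:merge} with $m=\rho^{-2}$. Let $S_i$ be the union of the groups whose leaders are in $T_i$. Then $|S_i|\le q_i$.

The sample $S_i^p$ meets each of these groups independently with probability $u(p)=1-(1-p)^m$. By (C1) and (C2), its cost is at most the cost of the leaders of the groups it meets, plus twice the spans of those groups. The groups are separated, so
\[
\sum_iF(S_i,p)\le\sum_iF(L_i,u(p))+18\,u(p)\,\OPT .
\]
Put $g(p)=\Ex\sum_iF(L_i,u(p))$. Complete $(S_1,\dots,S_k)$ by Lemma~\ref{lem:reseat} with $M=\rho^{-3}$. The result always has potential at least $\Phi(\cT)$. Taking expectations, and using \eqref{eq:harm} and Lemma~\ref{lem:merge}(ii), we obtain
\begin{equation}\label{eq:compare}
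\int_0^1\bigl(f(p)-g(p)\bigr)\dpp\le18H_m\,\OPT+H_M\bigl(42\,\OPT+504\,\rho\,C\bigr).
\end{equation}

Lemma~\ref{lem:merge}(iii) gives $g(p)\le f(p)$, which we use for $p<\rho$. For $p\ge\rho$, let $\delta=1-u(\rho)\le e^{-1/\rho}\le\rho$. By Proposition~\ref{prop:basic}(iii),
\[
F(L_i,u(p))\le c(L_i)\le F(L_i,u(\rho))+2\delta\,c(T_i).
\]
Hence $g(p)\le g(\rho)+2\rho C\le f(\rho)+2\rho C$. The left side of \eqref{eq:compare} is thus at least
\[
\int_\rho^1\bigl(f(p)-f(\rho)\bigr)\dpp-4\tau\ln2\cdot\rho\,C .
\]
Finally, $H_m\le H_M\le1+6\tau\ln2\le8\tau\ln2$ and $8\cdot504+4\le2^{12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The integrand in Lemma~\ref{lem:key} is nonnegative, so we may shrink the range of integration. Take $\tau=10$, integrate over $[1/2,1]$, and use the first inequality in \eqref{eq:f}. After division by $\ln2$, this gives
\begin{equation}\label{eq:first}
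\Bigl(\frac1{\ln2}-1\Bigr)C\le f(2^{-20})+4800\,\OPT+\frac{10}{256}\,C .
\end{equation}
Next let $\tau_j=20\cdot2^j$. Taking $\tau=\tau_j$ and integrating over $[2^{-\tau_j},1]$ gives
\begin{equation}\label{eq:step}
f(2^{-\tau_j})-f(2^{-\tau_{j+1}})\le480\,\OPT+2^{12-2\tau_j}C .
\end{equation}
Let $J\ge0$ be least with $\tau_J\ge\log q$. Then $J\le\log\log q$, and the second inequality in \eqref{eq:f} gives
\[
f(2^{-\tau_J})\le\frac{H_q\,\OPT}{\tau_J\ln2}\le2\,\OPT .
\]
Add \eqref{eq:step} for $j=0,\dots,J-1$ to \eqref{eq:first}. Since $1/\ln2-1-10/256-\sum_j2^{12-2\tau_j}>0.4$, we conclude that
\[
0.4\,C\le(480\log\log q+4802)\,\OPT .
\]
Stability follows from Proposition~\ref{prop:stable}.
\end{proof}

\section{A lower bound for minimum-potential allocations}
We now show that the first statement of Theorem~\ref{thm:main} is best possible up to the exponent of the double logarithm. In this section, $c$ is the length of a shortest one-way route.

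\begin{theorem}\label{thm:lower}
For every $k\ge2$, there is an instance with $k$ taxis of capacity $q$, where $\log\log q=O(k^4\log^3k)$, in which every minimum-potential allocation costs at least $(k/5)\,\OPT$. This ratio is $\Omega((\log\log q)^{1/5})$.
\end{theorem}

If the numbers of agents at the destinations decrease fast enough, minimizing the potential treats the destinations one after another and gives each to the taxi whose route grows least. We build a winding road on which this greedy rule makes all $k$ taxis follow the bends, although one taxi would suffice.

Call a positive function $D$ on the pairs $a<b$ of a finite linearly ordered set an \emph{ordered metric} if it is
\begin{itemize}
\item \emph{monotone}: $D(a,b)\le D(a',b')$ whenever $[a,b]\subseteq[a',b']$, and
\item \emph{subadditive}: $D(a,b')\le D(a,b)+D(b,b')$ whenever $a<b<b'$.
\end{itemize}
Its symmetric extension is a metric. The \emph{length} of a subset is the sum of the distances between its consecutive points. By monotonicity, these consecutive pairs form a minimum spanning tree of the subset. Thus, if the origin is the first point, $c(T)$ is the length of the set formed by the origin and the destinations of $T$.

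\subsection{A gadget}
Let $u=16k^2$, $z_j=u+j$ for $j\in[k]$, $N=u+k+1$, and $\eta=1/(100k^2)$. The gadget has the points $0,1,\dots,N$. For integers $1-k\le x\le u$, let
\[
h(x)=\tfrac14+\eta(x+k)\in(\tfrac14,\tfrac12].
\]
For $1\le x\le u$ and $j\in[k]$, let $s_j(x)$ be the sum of $h(x')$ over all $x'\equiv j\pmod k$ with $x\le x'\le u$. Define $s_j(0)$ in the same way, but with the range $1-k\le x'\le u$. Put
\[
e_j=s_k(0)-s_j(0)=\eta(16k+1)(k-j)\in[0,\tfrac14].
\]
We have
\begin{equation}\label{eq:s}
0\le s_j(x)-s_j(x+1)\le\tfrac12,\qquad s_j(u)\le\tfrac12,\qquad0\le s_{j+1}(x)-s_j(x)\le1 .
\end{equation}
For the last bounds, match each term $h(x')$ of $s_j(x)$ with the term $h(x'+1)$ of $s_{j+1}(x)$; at most one term of the latter is unmatched. For $x,y\in\{0,\dots,u\}$, define
\begin{align*}
D(x,z_j)&=z_j-x-s_j(x), & D(z_i,z_j)&=j-i\quad(i<j),\\
D(z_j,N)&=N-z_j-e_j, & D(x,N)&=\min_j\bigl(D(x,z_j)+D(z_j,N)\bigr),\\
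D(x,y)&=\min\{y-x,\,D(x,z_1)\}\quad(x<y).
\end{align*}

\begin{lemma}\label{lem:gadget}
The function $D$ is an ordered metric, and $D(x,y)=y-x$ if $0\le x<y\le\min\{x+k,u\}$.
\end{lemma}
\begin{proof}
By \eqref{eq:s}, $D(x,z_j)$ is nonincreasing in $x$ and nondecreasing in $j$. It is at least $D(u,z_1)=1$, so all values of $D$ are positive. It also follows that $D(x,y)$ and $D(x,N)$ are monotone in their arguments. The distances among $z_1,\dots,z_k,N$ are monotone since $0\le e_j\le1/4$. The remaining one-step extensions of an interval are covered by
\begin{gather*}
D(x,u)\le D(x,z_1),\qquad D(z_1,z_j)\le j-\tfrac12\le D(u,z_j),\qquad D(z_1,N)\le k\le D(u,N),\\
D(x,z_k)\le\min_j\bigl(D(x,z_j)+k-j\bigr)\le D(x,N).
\end{gather*}

For subadditivity, take $a<b<b'$. If $b$ is one of the $z_j$, the inequality follows from $s_j(x)\le s_{j+1}(x)$, from $e_j\ge e_{j+1}$, or directly from the definitions. Now let $b\le u$. If $D(a,b)=b-a$, it follows from $s_j(a)\ge s_j(b)$ for all $j$. Otherwise $D(a,b)=D(a,z_1)$. Monotonicity then suffices for $b'\le z_1$, while for $b'>z_1$,
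\[
D(a,b')\le D(a,z_1)+D(z_1,b')\le D(a,b)+D(b,b').
\]

Finally, with $s_1(u+1)=0$, we have $D(x,z_1)=\sum_{x'=x}^u(1-s_1(x')+s_1(x'+1))$. Each term is at least $1/2$, and it equals $1$ unless $x'=0$ or $x'\equiv1\pmod k$. If $y\le x+k$, there are at most two such exceptions among $x,\dots,y$. Hence $D(x,z_1)\ge y-x$.
\end{proof}

Suppose that every taxi holds the points $0$ and $N$. The other points arrive in the order $z_1,\dots,z_k,1,2,\dots,u$, and each is given to one taxi. A choice is \emph{greedy} if it minimizes the increase in length.

\begin{lemma}\label{lem:greedy}
Up to renaming the taxis, greedy choices give taxi $j$ the point $z_j$ and all $x\in[u]$ with $x\equiv j\pmod k$. After any sequence of greedy choices, a nongreedy choice costs at least $\eta$ more than a greedy one.
\end{lemma}
\begin{proof}
We have $D(0,z_j)+D(z_j,N)=N-s_k(0)=D(0,N)$ for every $j$. So $z_j$ is free for a taxi holding only $0$ and $N$. For a taxi holding $z_i$ with $i<j$, it costs $e_i-e_j\ge\eta$. Thus the $z_j$ go to distinct taxis, and we call the holder of $z_j$ taxi $j$.

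When $x\in[u]$ arrives, the preceding point $y$ of taxi $j$ satisfies $x-y\le k$, by induction. By Lemma~\ref{lem:gadget}, the increase for this taxi is
\[
(x-y)+D(x,z_j)-D(y,z_j)=s_j(y)-s_j(x)=h(x'),
\]
where $x'$ is the integer in $[x-k,x-1]$ congruent to $j$. This is least for $j\equiv x$, with a margin of $\eta$.
\end{proof}

\subsection{Nesting the gadget}
Let $\Delta=D(0,N)=N-s_k(0)$, $B=u-k$ and $\gamma=B/\Delta$. The sum $s_k(0)$ has $16k+1$ terms, so $u/2\le\Delta\le u-2k$. Hence
\begin{equation}\label{eq:gamma}
B-\Delta\ge k,\qquad1+\frac1{16k}\le\gamma\le2 .
\end{equation}

We define ordered metric spaces $X_0,X_1,\dots$ whose two ends are at distance $1$. The space $X_0$ has only its ends. To obtain $X_g$, insert a copy of $X_{g-1}$ with ends $x$ and $x+1$ into the gadget, for each $0\le x<B$. Regard each pair of gadget points, and each pair within one copy, as an interval weighted by its distance. Let the new distance of $v<w$ be the least total weight of intervals covering $[v,w]$, including the gaps between its points. This function is positive, monotone and subadditive. Finally, divide all distances by $\Delta$.

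Before this division, the distances have a simple description. Consider a cover of $[v,w]$ and a unit interval $[x,x+1]$ that lies in no gadget interval of the cover. The part of $[v,w]$ inside it must be covered within its copy. This costs at least the distance in the copy, which is $1=D(x,x+1)$ for the whole unit interval. Consequently, distances within a copy and between gadget points are unchanged. For other pairs, each endpoint is rounded to a neighboring gadget point, either outwards for free or inwards at its distance in the copy, and $D$ is paid between the rounded points.

Now let $[y,y']$ be an interval of the gadget with $y'\le\min\{y+k,u\}$. Inside it, rounding outwards adds $1$ to $D$ by Lemma~\ref{lem:gadget}, so it never helps. Distances in $[y,y']$ are therefore additive at every gadget point. After greedy choices in the gadget, each copy lies in such an interval between two consecutive points of \emph{every} taxi. We obtain the following decomposition.
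\begin{description}
\item[(D)] After greedy choices in the gadget, give a taxi any points inside the copies. Its length in $X_g$ grows by $\Delta^{-1}\sum(\lambda-1)$. The sum is over the copies, and $\lambda$ is the length, in that copy, of the taxi's new points together with the two ends.
\end{description}

The space $X_g$ contains gadgets at depths $1,\dots,g$, and those at depth $i$ are scaled by $\Delta^{-i}$. An \emph{assignment} gives each point other than the two ends of $X_g$ to one taxi, and gives both ends to all taxis. It is \emph{greedy} if its choices are greedy in every gadget. In one gadget, greedy choices give each taxi length at least $B$. By (D) and induction, each taxi has length at least $\gamma^g$ in a greedy assignment.

The length $\Lambda_g$ of all of $X_g$ satisfies $\Lambda_g\le(B\Lambda_{g-1}+2k+1)/\Delta$. By \eqref{eq:gamma}, $\Lambda_g+3\le\gamma(\Lambda_{g-1}+3)$, and hence $\Lambda_g\le4\gamma^g$.

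\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $g$ be least with $\gamma^g\ge k$. Then $g=O(k\log k)$ and $\gamma^g\le2k$. Every route has length at most $8k$, so any $k$ routes have total length at most $U=8k^2$. The number $\nu$ of points of $X_g$ satisfies $k\le\nu\le N^g+1$.

The $t$th point to arrive in a gadget at depth $i$ gets the \emph{level} $(i-1)(N-1)+t$. There are $J=g(N-1)$ levels. For an assignment $\sigma$, let $f_\ell(\sigma)$ be the total length of the taxis when only the ends and the points of level at most $\ell$ are present. Put $\varepsilon=\eta\Delta^{-g}$. By Lemma~\ref{lem:greedy} and (D), all greedy assignments have the same values $f_\ell^*$. Moreover, if $\ell$ is the first level at which $\sigma$ makes a nongreedy choice, then
\begin{equation}\label{eq:margin}
f_{\ell'}(\sigma)=f^*_{\ell'}\quad(\ell'<\ell),\qquad f_\ell(\sigma)\ge f^*_\ell+\varepsilon .
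\end{equation}

\smallskip\noindent\textbf{The instance.}
Let $K=\lceil50\nu U/\varepsilon\rceil$. Put $\mu_\ell=2^{K^{J+1-\ell}}$ for $\ell\in[J]$, $\mu_{J+1}=1$, and $q=2\nu\mu_1$. Then $\log\log q=O(J\log K)=O(k^4\log^3k)$. The origin is the first point of $X_g$. Each point of level $\ell$ is the destination of $\mu_\ell$ agents, which accounts for at most $q/2$ agents. We add agents bound for the last point until there are $kq$ in total.

In a feasible allocation, every taxi carries at least $q/2\ge\mu_1$ agents to the last point. Every assignment yields a feasible allocation by filling the remaining seats with such agents. Giving all inner points to one taxi shows that $\OPT\le4\gamma^g+k-1\le5\gamma^g$.

\smallskip\noindent\textbf{Estimating the potential.}
Let $\widetilde P(T)$ be defined like $P(T)$, but with the destinations of $T^p$ replaced by the points to which at least $1/p$ members of $T$ travel. Consider a point to which $s\ge1$ members travel. The two sets disagree on it with probability at most $sp$ if $sp<1$, and at most $e^{-sp}$ otherwise. The integral of this bound against $\mathrm{d}p/p$ is at most $2$. Thus $\widetilde\Phi=\sum_i\widetilde P(T_i)$ differs from $\Phi$ by at most $2\nu U$.

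Put $w_\ell=\ln(\mu_\ell/\mu_{\ell+1})$. The allocation of a greedy assignment has
\[
\widetilde\Phi\le\sum_\ell w_\ell f_\ell^*+U\ln(q/\mu_1).
\]
Now let $\cT$ be a minimum-potential allocation. Let $\sigma$ give each inner point to a taxi that carries the largest number of its agents. For $p\ge k/\mu_\ell$, the sets defining $\widetilde\Phi(\cT)$ have total cost at least $f_\ell(\sigma)$. Hence
\[
\widetilde\Phi(\cT)\ge\sum_\ell w_\ell f_\ell(\sigma)-U\ln k .
\]
Minimality of $\Phi(\cT)$ yields
\begin{equation}\label{eq:lex}
\sum_\ell w_\ell\bigl(f_\ell(\sigma)-f_\ell^*\bigr)\le U\bigl(4\nu+\ln(2\nu k)\bigr)\le7\nu U .
\end{equation}

Suppose that $\sigma$ is not greedy, and take $\ell$ as in \eqref{eq:margin}. The left side of \eqref{eq:lex} is then at least
\[
\varepsilon w_\ell-U\ln\mu_{\ell+1}\ge\Bigl(\frac\varepsilon2-\frac UK\Bigr)\ln\mu_\ell\ge\frac\varepsilon4K\ln2>7\nu U ,
\]
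a contradiction. So $\sigma$ is greedy, and $\cT$ costs at least $f_J(\sigma)\ge k\gamma^g\ge(k/5)\,\OPT$.
\end{proof}

\section{Different starting points}
Suppose now that each agent $a$ travels along her own path $I_a$ in a tree. A taxi is charged for the roads that its passengers use, so $c(T)=|\bigcup_{a\in T}I_a|$, where $|\cdot|$ denotes length. For one coalition on a line, this is the highway problem \cite{KMZ}. Let $n_T(x)$ be the \emph{load} at $x$, the number of members of $T$ whose paths contain $x$. By \eqref{eq:harm},
\[
P(T)=\int H_{n_T(x)}\,\mathrm{d}x,\qquad\phi_a(T)=\int_{I_a}\frac{\mathrm{d}x}{n_T(x)} .
\]
In this section there are at least $n$ taxis, all of capacity $q\ge4$. Proposition~\ref{prop:stable} still applies. Since $c(T)\le P(T)\le H_q\,c(T)$ for $|T|\le q$, a minimum-potential allocation costs at most $H_q\,\OPT$. On a line this can again be improved exponentially.

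\begin{theorem}\label{thm:line}
If the paths $I_a$ are intervals of a line, every minimum-potential allocation costs at most $(32\log\log q+72)\,\OPT$.
\end{theorem}
\begin{proof}
Let $\cT$ be such an allocation, with cost $C=\kappa\,\OPT$. Fix a positive integer $t$, and put $m=2^t$ and $Y_i=\{x:1\le n_{T_i}(x)\le m\}$. Remove from each $T_i$ the agents $a$ with $|I_a\cap Y_i|>|I_a|/m$, and let $E$ be the set of all removed agents. Then
\[
\sum_{a\in E}|I_a|\le m\sum_i\int_{Y_i}n_{T_i}(x)\,\mathrm{d}x\le m^2C .
\]

Among the intervals that remain in taxi $i$, choose a minimal subfamily with the same union. It covers each point at most twice, so its total length is at most $2c(T_i)$. It therefore covers a part of $Y_i$ of length at most $2c(T_i)/m$. On the rest of $Y_i$, the load has dropped to zero.

Put each nonempty set $O_j\cap E$ into an unused taxi. Since $H_s\le\log(1+s)$, Jensen's inequality over the roads of the optimal taxis bounds the potential of these new coalitions by $\OPT\cdot\log(1+m^2\kappa)$. The total potential cannot have decreased, and $H_m\le2t$. Hence
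\begin{equation}\label{eq:line}
\sum_i\int_{Y_i}H_{n_{T_i}(x)}\,\mathrm{d}x\le\frac{4t}{2^t}\,C+(3t+\log\kappa)\,\OPT .
\end{equation}

With $t=8$, this shows that the total length driven with load at most $2^8$ is at most $C/8+(24+\log\kappa)\,\OPT$. For $t=16,32,\dots$, a load $s\in(2^{t/2},2^t]$ has $H_s\ge t/4$. By \eqref{eq:line}, the length driven with such loads is at most
\[
\frac{16}{2^t}\,C+\Bigl(12+\frac{4\log\kappa}{t}\Bigr)\OPT .
\]
At most $\log\log q$ of these values of $t$ are needed to reach load $q$. Summing gives
\[
\kappa\le\kappa/4+24+12\log\log q+\tfrac32\log\kappa .
\]
The theorem follows from $\log\kappa\le\kappa/4+2$.
\end{proof}

The proof is unchanged if seats can be reused, so that the capacity only requires $n_T(x)\le q$ for all $x$. In contrast, once roads branch and starting points differ, the logarithmic bound is tight for minimum-potential allocations.

\begin{theorem}\label{thm:star}
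For infinitely many $q$, there is an instance on a star in which every minimum-potential allocation costs $\Omega(\log q)\cdot\OPT$.
\end{theorem}
\begin{proof}
Let $s\ge2$, $m=2^{4s+3}$ and $q=sm$. The star has leaves $v_1,\dots,v_s$ at distance $1$ from the center, and leaves $w_1,\dots,w_m$ at distance $s/m$. Exactly $q$ agents start at each $v_i$. One of them goes to each $w_j$, and the other $q-m$ go to the center.

One taxi can carry all agents bound for the $w_j$ at cost $2s$, and $s$ further taxis can carry the rest. Thus $\OPT\le3s$. Using one taxi for each $v_i$ instead gives potential $sH_q+s^2$.

In any allocation, the edge of $v_i$ contributes at least $H_q$ to the potential. Call $v_i$ \emph{broken} if no taxi carries more than $q-m/2$ of its agents. By concavity of the harmonic numbers, the edge of a broken leaf contributes at least
\[
H_{q-m/2}+H_{m/2}\ge(H_q-1)+(2s+1)=H_q+2s .
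\]
So a minimum-potential allocation has at most $s/2$ broken leaves. Each other $v_i$ has a taxi that carries more than $q-m/2$ of its agents, and these taxis are distinct. Each of them visits at least $m/2$ of the $w_j$ and so costs at least $s/2$. The total cost is at least $s^2/4\ge(s/12)\,\OPT$.
\end{proof}

\section{Conclusion}
Stability under Shapley payments is free on a line with a common origin. We showed that it costs at most a factor $O(\log\log q)$ in every metric space and for every fleet. The same bound holds on a line with different starting points when taxis are plentiful.

The main remaining question is whether the price of stability is constant. By Theorem~\ref{thm:lower}, a proof would have to select a stable allocation other than a minimizer of the potential. By Theorem~\ref{thm:star}, the same is true of any sublogarithmic bound for trees with different starting points. It would also be useful to compute stable allocations with our guarantee in polynomial time on networks, such as trees, where the payments themselves are easy to compute.

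\end{document}
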